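# Subcomplex containment without the second moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costa and Farber determined when the multi-parameter random simplicial complex contains a given complex $S$. Their proof, like the standard proof for random graphs, bounds the variance of the number of copies of $S$. We give a short proof with no variance, no analysis of overlapping copies and no concentration inequality. Each face is decided by a vote of its vertices, and the vertices are then made all-or-nothing voters, one at a time. The result is an explicit inequality, valid for every $S$, every $n$ and all probability parameters.

## 1. The theorem and earlier proofs

Faces are nonempty sets, and $f_i(K)$ is the number of $i$-dimensional faces of a complex $K$. Given $p_0,\dots,p_r\in[0,1]$, the Costa–Farber random complex $Y$ has vertices in $[n]$, dimension at most $r$, and law

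$$
\mathbb P(Y=K)=\prod_{i=0}^r p_i^{f_i(K)}(1-p_i)^{e_i(K)}. \tag{1}
$$

Here $e_i(K)$ counts the $i$-dimensional *external faces* of $K$, which are the minimal nonempty subsets of $[n]$ not in $K$. We use $0^0=1$. We write $S\hookrightarrow Y$ if $Y$ has a subcomplex isomorphic to $S$.

Let $S$ be a nonempty finite complex of dimension at most $r$. For $\alpha\in[0,\infty)^{r+1}$ put

$$
\rho(\alpha)=\max_{\emptyset\ne T\subseteq S}\ \sum_{i=0}^r\alpha_i\frac{f_i(T)}{f_0(T)},
\qquad
\widetilde{\mathcal M}(S)=\{\alpha:\rho(\alpha)<1\},
$$

where $T$ runs over subcomplexes. The main result of [1] is the following containment theorem.

**Theorem A** (Costa–Farber [1, Lemma 3.5]). *Fix $S$ and $\alpha$, let $p_i=n^{-\alpha_i}$, and let $n\to\infty$.*

1. *If $\alpha\in\widetilde{\mathcal M}(S)$, then $\mathbb P(S\hookrightarrow Y)\to1$.*
2. *If $\alpha$ is outside the closure of $\widetilde{\mathcal M}(S)$, then $\mathbb P(S\hookrightarrow Y)\to0$.*

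### Earlier work

For random graphs, the result is due to Erdős and Rényi [3] in the balanced case and to Bollobás [4] in general. The Linial–Meshulam case is in [7]. Costa and Farber later extended Theorem A to arbitrary sequences $p_i(n)$ [2, Theorem 1].

Part 2 is a union bound, so the content lies in part 1. The simplest earlier proof I know is the second moment argument, given for general graphs by Ruciński and Vince [5]; see [6, Theorem 3.4]. It counts copies of $S$, sorts pairs of copies by their intersection, bounds the contribution of each class to the variance, and applies Chebyshev's inequality. This is the proof used in [1], [2] and [7].

Janson's inequality [6, Chapters 2–3] turns the same overlap calculation into an exponential bound. Expectation-threshold theorems [15, 16] also cover growing graphs, by considerably deeper arguments.

### What is new

Let $V$ be the vertex set of $S$ and let $v=|V|$. For a face $\sigma$ write $p_\sigma=p_{\dim\sigma}$. Define

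$$
q=\min_{\emptyset\ne W\subseteq V}\Bigl(\prod_{\sigma\in S,\ \sigma\subseteq W}p_\sigma\Bigr)^{1/|W|}.
$$

**Theorem B.** *For every $S$, every $n\ge v$ and all $p_0,\dots,p_r\in[0,1]$,*

$$
\bigl(1-(1-q)^{\lfloor n/v\rfloor}\bigr)^{v}\ \le\ \mathbb P(S\hookrightarrow Y)\ \le\ nq .
$$

To my knowledge, the lower bound and its proof are new. Theorem B implies both Theorem A and its extension in [2], and it allows $S$ and $r$ to vary with $n$.

The idea is already visible for a triangle in $G(n,p)$. Take three disjoint blocks of vertices. An edge between blocks is present when both its ends vote for it, each with probability $\sqrt p$. A vertex then approves its two edges in any given triangle with probability $p$. The worst case is that each vertex approves all its triangles at once or none of them. In that case a triangle exists as soon as each block has one approving vertex, which is likely when $np$ is large.

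Two classical ideas are used, and both are proved here in the form needed.

* Sharing the cost of each face evenly among vertices is fractional orientation, or load balancing, as in Hakimi [9] and Hajek [10]. Rosenthal [11] uses such sharings to describe threshold weightings of graphs.
* Passing to all-or-nothing vertices is the idea behind the comparison of bond and site percolation. See Hammersley [12], McDiarmid [13] and Kuulasmaa [14].

No outside result is invoked in the proof.

## 2. Proof of Theorem B

We use the usual description of the model by independent marks, as in [8]. Mark each nonempty $\tau\subseteq[n]$ with $|\tau|\le r+1$ independently with probability $p_{|\tau|-1}$. Let $Y$ consist of the sets all of whose nonempty subsets are marked. Then $Y=K$ exactly when the faces of $K$ are marked and its external faces are not, so $Y$ has law (1). An injection $x:V\to[n]$ embeds $S$ in $Y$ exactly when $x(\sigma)$ is marked for every $\sigma\in S$.

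For the upper bound, let $W$ attain the minimum defining $q$. Each injection $W\to[n]$ embeds the subcomplex induced on $W$ with probability $q^{|W|}$. Hence

$$
\mathbb P(S\hookrightarrow Y)\le\min\{1,(nq)^{|W|}\}\le nq .
$$

The lower bound takes three steps.

**Step 1: share out the probabilities.** For each $\sigma\in S$ choose factors $p_{\sigma,u}\in[0,1]$, $u\in\sigma$, and define $q_u$, so that

$$
p_\sigma=\prod_{u\in\sigma}p_{\sigma,u},\qquad q_u=\prod_{\sigma\ni u}p_{\sigma,u}.
$$

By compactness, we may choose the factors to minimise $\sum_u q_u$. We claim that then $q_u\ge q$ for all $u$.

Let $a=\min_u q_u$ and $W=\{u:q_u=a\}$. If a face $\sigma$ contains both $u\in W$ and $w\notin W$, then $p_{\sigma,u}=1$. Otherwise we could multiply $p_{\sigma,u}$ by some $t$ slightly above $1$ and divide $p_{\sigma,w}$ by $t$, changing the sum by $(t-1)(q_u-q_w/t)<0$. Thus only faces inside $W$ contribute to $\prod_{u\in W}q_u$, and

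$$
a^{|W|}=\prod_{u\in W}q_u=\prod_{\sigma\in S,\ \sigma\subseteq W}p_\sigma\ \ge\ q^{|W|}.
$$

This proves the claim.

**Step 2: let the vertices vote.** Take disjoint blocks $B_u\subseteq[n]$, $u\in V$, each of size $m=\lfloor n/v\rfloor$. A *placement* is a map $x:V\to[n]$ with $x(u)\in B_u$ for all $u$.

Consider a set $\tau$ of the form $x(\sigma)$. It determines $\sigma$, because the blocks are disjoint. Generate its mark by a vote: its vertex in $B_u$ votes yes with probability $p_{\sigma,u}$, and $\tau$ is marked if all its vertices vote yes. There is one ballot for each set $\tau$, and all votes are independent. The marks therefore have the correct law.

Say that the vertex $x(u)$ *accepts* the placement $x$ if it votes yes on $x(\sigma)$ for every face $\sigma\ni u$. Then:

* different vertices make their decisions independently;
* a vertex of $B_u$ accepts any given placement through it with probability $q_u$;
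* a placement accepted by all its vertices embeds $S$ in $Y$.

Let $E$ be the event that some placement is accepted by all its vertices.

**Step 3: make the vertices all-or-nothing.** Change the behaviour of one vertex $z\in B_u$. Using a fresh coin, it now accepts *all* placements through it with probability $q_u$, and otherwise accepts none.

This cannot increase $\mathbb P(E)$. To see this, condition on the decisions of all other vertices. Either these settle $E$ whatever $z$ does, or $E$ becomes the event that $z$ accepts at least one member of a fixed nonempty set of placements through $z$. That event has probability at least $q_u$ before the change, and exactly $q_u$ after it.

Make this change at every vertex in turn; the vertices remain independent throughout. At the end, $E$ holds exactly when every block contains a vertex that accepts everything. Hence

$$
\mathbb P(S\hookrightarrow Y)\ \ge\ \prod_{u\in V}\bigl(1-(1-q_u)^m\bigr)\ \ge\ \bigl(1-(1-q)^m\bigr)^v. \qquad\blacksquare
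$$

## 3. Proof of Theorem A

Since $\lfloor n/v\rfloor\ge n/(2v)$ for $n\ge v$, Theorem B gives

$$
1-v\,e^{-nq/(2v)}\ \le\ \mathbb P(S\hookrightarrow Y)\ \le\ nq. \tag{2}
$$

Adding faces to a subcomplex without adding vertices cannot increase the product of the $p_\sigma$ over its faces. Therefore

$$
q=\min_{\emptyset\ne T\subseteq S}\ \prod_{i=0}^r p_i^{f_i(T)/f_0(T)}.
$$

For fixed $S$ and arbitrary $p_i(n)$, inequality (2) shows that the containment probability tends to $1$ if $nq\to\infty$ and to $0$ if $nq\to0$. This is [2, Theorem 1].

When $p_i=n^{-\alpha_i}$, we have $nq=n^{1-\rho(\alpha)}$, which gives part 1 of Theorem A. If $\rho(\alpha)\le1$, then $t\alpha\in\widetilde{\mathcal M}(S)$ for all $0\le t<1$, so $\alpha$ lies in the closure. Outside the closure we therefore have $\rho(\alpha)>1$, which gives part 2. $\blacksquare$

## 4. What has been simplified

The second moment proof can be tidied, for instance by counting only placements. It still needs the joint probability of two copies, a sum over their possible overlaps, and Chebyshev's inequality. None of these occurs above, and the existence proof does not even compute the expected number of copies. Its only probabilistic inequality, in Step 3, is that a union of events is at least as likely as one of them.

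The density condition enters once, in the deterministic Step 1. That step also explains the threshold: an embedding is at least as likely as finding, in each of $v$ blocks, one success of probability $q$.

For fixed $S$, the error bound in (2) is exponential in $nq$, whereas Chebyshev's inequality gives only a polynomial bound. Janson's inequality often gives a better exponent, and I claim no improvement on it.

Because there is no sum over overlaps, nothing extra needs to be controlled when $S$ grows. Here are two examples.

**Dimension.** Let $S$ be the $s$-simplex, with $s\le r$ and $s<n$. Then $S\hookrightarrow Y$ means $\dim Y\ge s$. The ratio $\binom{k}{i+1}/k=\binom{k-1}{i}/(i+1)$ is nondecreasing in $k$, so (2) applies with

$$
v=s+1,\qquad q=\prod_{i=0}^s p_i^{\binom si/(i+1)}.
$$

For fixed $s$ this gives the dimension theorem [1, Corollary 5.1]. The bounds remain valid when $s$ depends on $n$.

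**Large cliques.** Take $Y=G(n,1/2)$ and $S=K_k$, so that $q=2^{-(k-1)/2}$. Put $L=\log_2n$ and

$$
k=\lfloor 2L-2\log_2L-2\log_2\log_2L-4\rfloor .
$$

For large $n$ we have $nq\ge4L\log_2L$ and $k\le2L$. By (2), the probability that there is no $k$-clique is at most $2Le^{-\log_2L}\to0$. This lower bound matches the first two terms of the known clique number $2L-2\log_2L+O(1)$ [17], whose usual proof is a more delicate variance calculation.

## 5. Balanced surfaces

Costa and Farber also prove a deterministic theorem, which shows that for certain surfaces the maximum defining $\rho$ is attained at $T=S$. It is independent of Theorem A.

Their proof, like that of a related result in [18], uses Poincaré duality. The theorem already follows from the classical Euler bound on the number of edges of a graph on a surface. I claim no novelty for that bound, and include its elementary edge-by-edge proof so that nothing is imported.

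**Theorem C** ([1, Theorem 4.4]). *Let $S$ triangulate a closed connected surface with Euler characteristic $\chi\ge0$. Then $S$ is balanced: every nonempty subcomplex $T$ satisfies*

$$
\frac{f_i(T)}{f_0(T)}\le\frac{f_i(S)}{f_0(S)},\qquad i=1,2.
$$

*Proof.* We have $3f_2(T)\le2f_1(T)$, with equality for $T=S$, so it suffices to treat $i=1$. We may assume $f_1(T)\ge2$. Otherwise the left side is at most $1/2$, while the right side is at least $3/2$.

For a nonempty graph $G\subseteq S$, put two triangles of $S$ in the same *region* if one can walk between them across edges not in $G$. Let $c(G)$ be the number of regions.

Grow $G$ into the whole 1-skeleton of $S$ by adding one edge at a time, each with an end already present. Each new edge raises $c$ by at most one. If it brings a new vertex, it leaves $c$ unchanged, since one can still walk the other way round that vertex. Thus $f_0-f_1+c$ never increases. Its final value is $\chi$, so

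$$
f_0(G)-f_1(G)+c(G)\ge\chi. \tag{3}
$$

Now let $G$ be the 1-skeleton of $T$. We claim that $3c(G)\le2f_1(G)$. This is clear if $c(G)=1$. Otherwise, consider the *boundary edges* of a region, those lying in exactly one of its triangles. They belong to $G$, and there is at least one because the surface is connected. Each vertex meets an even number of them, as one sees by walking round it. So every region has at least three boundary edges. Each edge bounds at most two regions, which proves the claim.

By (3), $f_1(T)\le3f_0(T)-3\chi$. For $T=S$ this is an equality, because $3f_2(S)=2f_1(S)$. Since $\chi\ge0$,

$$
\frac{f_1(T)}{f_0(T)}\le3-\frac{3\chi}{f_0(T)}\le3-\frac{3\chi}{f_0(S)}=\frac{f_1(S)}{f_0(S)}.\qquad\blacksquare
$$

## References

1. A. Costa and M. Farber, *Random simplicial complexes*, arXiv:1412.5805.
2. A. Costa and M. Farber, *Large random simplicial complexes, II; the fundamental group*, arXiv:1509.04837.
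3. P. Erdős and A. Rényi, *On the evolution of random graphs*, Publ. Math. Inst. Hungar. Acad. Sci. 5 (1960), 17–61.
4. B. Bollobás, *Threshold functions for small subgraphs*, Math. Proc. Cambridge Philos. Soc. 90 (1981), 197–206.
5. A. Ruciński and A. Vince, *Balanced graphs and the problem of subgraphs of random graphs*, Congr. Numer. 49 (1985), 181–190.
6. S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.
7. D. Cohen, A. Costa, M. Farber and T. Kappeler, *Topology of random 2-complexes*, Discrete Comput. Geom. 47 (2012), 117–149; see also arXiv:1006.4229.
8. M. Farber, L. Mead and T. Nowik, *Random simplicial complexes, duality and the critical dimension*, arXiv:1901.09578.
9. S. L. Hakimi, *On the degrees of the vertices of a directed graph*, J. Franklin Inst. 279 (1965), 290–308.
10. B. Hajek, *Performance of global load balancing by local adjustment*, IEEE Trans. Inform. Theory 36 (1990), 1398–1414.
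11. G. Rosenthal, *Beating treewidth for average-case subgraph isomorphism*, arXiv:1902.06380.
12. J. M. Hammersley, *Comparison of atom and bond percolation processes*, J. Math. Phys. 2 (1961), 728–733.
13. C. McDiarmid, *General percolation and random graphs*, Adv. Appl. Probab. 13 (1981), 40–60.
14. K. Kuulasmaa, *The spatial general epidemic and locally dependent random graphs*, J. Appl. Probab. 19 (1982), 745–758.
15. J. Park and H. T. Pham, *A proof of the Kahn–Kalai conjecture*, J. Amer. Math. Soc. 37 (2024), 235–243.
16. T. Tran, *Fractional expectation thresholds and the "second" Kahn–Kalai conjecture*, arXiv:2609.20546.
17. B. Bollobás and P. Erdős, *Cliques in random graphs*, Math. Proc. Cambridge Philos. Soc. 80 (1976), 419–427.
18. A. Costa, M. Farber and D. Horak, *Fundamental groups of clique complexes of random graphs*, arXiv:1312.1208.
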